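\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Information-Theoretic Limits of the Primitive Relay Channel
at Small and Large Link Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a primitive relay channel, a relay overhears the transmitter and talks to
the destination over a noiseless link of rate $R_0$. Cover asked in 1987 how
the capacity $C(R_0)$ depends on $R_0$ when the two receivers observe
independent copies of one noisy channel. The known bounds differ by a constant
factor both in the gain from a small link and in the loss from a large but
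finite link. In this paper, we close both gaps. We first prove that
$C(R_0)=C(0)+R_0-\Theta(R_0^2)$ as $R_0\to0$, for the Gaussian channel and for
every discrete channel with positive dispersion. The scheme is a superposition
code whose cloud center is itself a short codebook. As a consequence, for
discrete channels with positive transition probabilities and nonzero capacity,
no finite-letter combination of partial decode-forward and compress-forward
attains $C(R_0)$ for all $R_0$. We then derive an upper bound for the Gaussian
channel by means of a genie-aided estimator. It shows that
$C(\infty)-C(R_0)\sim S_re^{-2R_0}/(2+2S_d)$ as $R_0\to\infty$, where $S_r$ and
$S_d$ are the signal-to-noise ratios of the relay and the destination, so that
compress-forward is optimal to leading order. The same bound gives the exact
first-order benefit of a weak relay at every link rate. Examples compare the
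results with the earlier bounds.
\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{elaying} is the simplest form of cooperation in a network, yet
the capacity of the relay channel has been unknown since the model was
introduced \cite{vdm}. To isolate the difficulty, Cover \cite{cover} replaced
the channel from the relay to the destination by a noiseless link of rate $R_0$,
and gave the relay and the destination independent and statistically identical
observations. The relay can then decode nothing that the destination cannot
decode by itself. It also cannot forward its observation without spending part
of the link on its own noise. The question is how much such a relay is worth.

Earlier work on the capacity $C(R_0)$ of this \emph{primitive} relay channel
falls into two groups.
\begin{itemize}
\item The first group concerns coding schemes. Cover and El Gamal \cite{ceg}
introduced decode-forward, compress-forward, and a combination of the two. Kim
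\cite{kim} studied these schemes for the primitive channel. In Cover's Gaussian
setting, decode-forward gains nothing, and compress-forward with Gaussian
codebooks gains less than half a bit per bit of link rate. Correlated noises,
which we do not treat, are studied in \cite{gdy}.
\item The second group concerns converses that improve on the cut-set bound
$\min\{C(0)+R_0,C(\infty)\}$. Zhang \cite{zhang} showed that $C(0)+R_0$ is not
achievable, and quantitative versions followed in \cite{xue,wox,lo}. Wu, Barnes,
and \"Ozg\"ur \cite{wbo} proved that no finite link attains $C(\infty)$ in the
Gaussian case, and Liu \cite{liu} treated the corresponding question for
discrete channels. The best Gaussian upper bound known to us is that of
El Gamal, Gohari, and Nair \cite{egn}. For the general relay channel, a recently
proposed capacity formula was refuted in \cite{shiu}.
\end{itemize}
The two groups disagree at leading order at both ends of the curve. At $R_0=0$,
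the Gaussian upper bounds have slope $1$, whereas compress-forward has slope
below $1/2$. As $R_0\to\infty$, the loss $C(\infty)-C(R_0)$ guaranteed by
\cite{egn} in Cover's setting is less than half of the loss of compress-forward.
We show that the upper bound is right at the first end and that the lower bound
is right at the second.

Our approach has a parallel in the work of Jiao \emph{et al.} \cite{jiao} on bistatic
integrated sensing and communication. There, a sensing receiver knows the
codebook but not the message. It decodes only the cloud center of a
superposition code and then applies a one-shot estimator, and the converse lets
a genie supply the estimator with side information. A relay that cannot decode
is in a similar position, although \cite{jiao} does not consider relaying. In
our scheme, the decoded cloud center hands the relay a short codebook, and the
one-shot estimator guesses which of its codewords was sent. In our converse, the
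genie hands the destination a noisy copy of the estimate that the two receivers
would form together.

Several ideas are borrowed. Central-limit fluctuations were turned into a
gain from a small cooperation rate, for the multiple access channel, in
\cite{kel}. The fact that good codes induce nearly optimal output statistics
goes back to \cite{sv}. The gradual Gaussian observation used by our genie is
that of \cite{gsv} and of stochastic localization \cite{eldan}. The change of
variables that gives the entropy of a conditional mean appears in \cite{akg}.

The contributions of this paper are the following.
\begin{itemize}
\item We prove that $C(R_0)=C(0)+R_0-\Theta(R_0^2)$ in Cover's setting. The new
part is achievability, which shows that the converse of \cite{lo} is of the
right order.
\item We deduce that, for discrete channels with positive transition
probabilities and nonzero capacity, every finite-letter version of the combined
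scheme of \cite{ceg} is strictly suboptimal at small link rates.
\item We prove a new upper bound for the Gaussian channel. It determines the
leading term of $C(\infty)-C(R_0)$ for large $R_0$, and the first-order gain of
a weak relay for all $R_0$.
\end{itemize}
These results are asymptotic. We do not determine $C(R_0)$ at a general fixed
link rate.

\paragraph*{Paper organization}
Section~\ref{sec:model} describes the model. Section~\ref{sec:main} gives a
multi-letter representation of $C(R_0)$, the lower and upper bounds, and the
resulting asymptotics. Section~\ref{sec:ex} contains two examples, and
Section~\ref{sec:con} lists what remains open.

\paragraph*{Notation convention}
Logarithms are natural, and $(a)_+=\max\{a,0\}$. We write $X^n$ for
$(X_1,\ldots,X_n)$ and drop the superscript when the length is clear. The
Euclidean norm is $\|\cdot\|$, and $\mmse(A|O)=\E\|A-\E[A|O]\|^2$. For a process
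$(G_s)$, the path up to time $t$ is denoted by $G^t$.

\section{System Model}\label{sec:model}
The transmitter sends $X$, the destination observes $Y$, and the relay observes
$Z$. The channel is memoryless, and $Y$ and $Z$ are independent given $X$. We
call it \emph{symmetric} if both outputs are drawn from the same kernel
$p(\cdot|x)$. It is \emph{discrete} if all alphabets are finite. It is
\emph{Gaussian} if
\begin{equation}
Y=\sqrt{S_d}\,X+N,\qquad Z=\sqrt{S_r}\,X+N',
\end{equation}
where $S_d,S_r>0$, the noises are independent standard Gaussians, and the input
satisfies $\E\|X^n\|^2\le n$. We put $S=S_d+S_r$. The Gaussian channel is
symmetric when $S_d=S_r$.

An $(e^{nR},n)$ code with link rate $R_0$ consists of

1) a message, uniform on $[1:\lceil e^{nR}\rceil]$;

2) an encoder that maps the message to $X^n$;

3) a relay function that maps $Z^n$ to an index $M$ with at most $e^{nR_0}$
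values;

4) a decoder that estimates the message from $(Y^n,M)$.

A rate $R$ is \emph{achievable} if the error probability of some sequence of
such codes tends to zero. The \emph{capacity} $C(R_0)$ is the supremum of the
achievable rates. Thus $C(0)$ is the capacity of the direct link. By Fano's
inequality, any such sequence satisfies
\begin{equation}\label{eq:fano}
nR\le I(X^n;Y^n,M)+o(n).
\end{equation}

For the Gaussian channel, $C(\infty)=\frac12\log(1+S)$, and compress-forward
\cite{ceg,kim} achieves
\begin{equation}\label{eq:cf}
R_{\rm CF}=\frac12\log(1+S)-\frac12\log(1+\delta),\qquad
\delta:=\frac{S_r\,e^{-2R_0}}{1+S_d}.
\end{equation}

For a symmetric channel, fix a capacity-achieving input law $P^*$ of the direct
link. In the Gaussian case, $P^*$ is standard Gaussian. Let $q$ be the
corresponding output law, and let $\imath(x;y)=\log\frac{p(y|x)}{q(y)}$. The
channel has \emph{positive dispersion} if, for some such $P^*$,
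\begin{equation}\label{eq:disp}
\E\big[\operatorname{Var}\big(\imath(X;Y)\,\big|\,X\big)\big]>0 .
\end{equation}
The Gaussian channel has this property. A discrete channel has it unless
$\imath(X;Y)=C(0)$ almost surely, because $\E[\imath(X;Y)|X]=C(0)$ on the
support of $P^*$.

\section{Main Results}\label{sec:main}
We begin with the basic properties of the capacity as a function of the link
rate.

\begin{lemma}\label{lem:basic}
The function $C(R_0)$ is non-decreasing, concave, and continuous on
$[0,\infty)$.
\end{lemma}
\begin{proof}
Monotonicity is immediate, and concavity follows by time sharing between two
codes. Concavity gives continuity for $R_0>0$. By \eqref{eq:fano},
$C(R_0)\le C(0)+R_0$, which gives continuity at zero.
\end{proof}

\subsection{The multi-letter representation of $C(R_0)$}
A \emph{$k$-letter scheme} consists of independent random variables $U$ and $W$,
an input $X^k$ that is a function of $(U,W)$, and a function $M$ of $(U,Z^k)$.
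The cloud center $U$ takes values in a Euclidean space, and $W$ and $M$ take
finitely many values. In the Gaussian case we require $\E\|X^k\|^2\le k$.

\begin{theorem}\label{th:multi}
For a symmetric channel,
\begin{equation}\label{eq:multi}
C(R_0)=\sup\ \frac1k\big[I(X^k;Y^k)+I(W;M|U,Y^k)\big],
\end{equation}
where the supremum is over all $k$ and all $k$-letter schemes with
$H(M|U,Y^k)\le kR_0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:multi}.
\end{proof}
The achievability part is an instance of \cite[Theorem 7]{ceg} applied to blocks
of length $k$. What is new below is the choice of $U$.

\subsection{Lower bound of $C(R_0)$}

\begin{theorem}\label{th:lower}
(Partial-decoding-based estimation) For a symmetric channel with positive
dispersion, there is a constant $c_1$ such that, for all sufficiently small
$R_0$,
\begin{equation}
C(R_0)\ge C(0)+R_0-c_1R_0^2 .
\end{equation}
\end{theorem}
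\begin{proof}
We construct a $k$-letter scheme and evaluate \eqref{eq:multi}. For vectors,
$\imath$ denotes the sum of the per-letter information densities.

a) Cloud center and satellite. Let $K=\lceil e^{kC(0)}\rceil$. Let
$U=(X(1),\ldots,X(K))$ consist of $K$ independent words of length $k$, each with
i.i.d.\ $P^*$ entries. Let $W$ be uniform on $[1:K]$, and send $X=X(W)$. Then
$X$ is i.i.d.\ $P^*$, so
\begin{equation}\label{eq:direct}
I(X;Y)=kC(0).
\end{equation}

b) Estimation at the relay. Set $M=w$ if $w$ is the only index with
$\imath(X(w);Z)>\log(kK)$, and set $M=0$ if there is no such unique index. Let
$\mathcal F$ be the event that some $w\ne W$ exceeds this threshold. For
$w\ne W$, the word $X(w)$ is independent of $Z$, so
$\E e^{\imath(X(w);Z)}\le1$. Markov's inequality and the union bound give
$\Pr(\mathcal F)\le1/k$.

c) The wasted part of the link. Outside $\mathcal F$, the index $M$ equals $W$
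or $0$. By first describing which of the cases $M=W$, $M=0$, or neither occurs,
we obtain
\begin{equation}\label{eq:waste}
H(M|U,W,Y)\le\log3+\frac1k\log K\le c_3:=C(0)+\log 6 .
\end{equation}

d) The total use of the link. Consider the event
\[
\mathcal A=\big\{\imath(X;Z)>\log(kK),\ \ \imath(X;Y)\le\log K-2\sqrt k\big\}.
\]
The pair $\big(\imath(X;Y),\imath(X;Z)\big)$ is a sum of $k$ i.i.d.\ vectors.
Both coordinates of a summand have mean $C(0)$ and the same finite variance.
Their covariance is the variance of the conditional mean given the input. It is
non-negative and, by \eqref{eq:disp}, strictly smaller than the variance. The
covariance matrix is therefore nonsingular. Since $\log K=kC(0)+O(1)$, the
central limit theorem gives $\Pr(\mathcal A)\to\pi_0$ for some $\pi_0>0$.

Next we use a change of measure, as in \cite{vh}. Define the list
\[
\mathcal L=\big\{w\in[1:K]:\Pr(M=w\,|\,U,Y)>e^{-\sqrt k}\big\}.
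\]
It is a function of $(U,Y)$ and has at most $e^{\sqrt k}$ elements. Given $W=w$,
the law of $(U,Y)$ has density $e^{\imath(X(w);Y)}$ with respect to
$P_U\times q^{\otimes k}$. On $\mathcal A$ this density is at most
$Ke^{-2\sqrt k}$. Hence
\[
\Pr(\mathcal A,\,W\in\mathcal L)
\le\frac1K\sum_{w=1}^K Ke^{-2\sqrt k}\,
(P_U\times q^{\otimes k})(w\in\mathcal L)\le e^{-\sqrt k}.
\]
On $\mathcal A\cap\mathcal F^c\cap\{W\notin\mathcal L\}$ we have $M=W$, and the
realized value of $M$ has conditional probability at most $e^{-\sqrt k}$ given
$(U,Y)$. Thus, with $c_4=\pi_0/2$ and for all $k$ at least some $k_0$,
\begin{equation}\label{eq:use}
H(M|U,Y)\ge\sqrt k\Big(\Pr(\mathcal A)-\frac1k-e^{-\sqrt k}\Big)\ge c_4\sqrt k .
\end{equation}

e) Choice of the block length. Put $r_k=H(M|U,Y)/k$. Theorem~\ref{th:multi},
\eqref{eq:direct}, and \eqref{eq:waste} give
\[
C(r_k)\ge C(0)+r_k-c_3/k .
\]
For $0<R_0\le c_4/\sqrt{k_0}$, choose $k=\lfloor(c_4/R_0)^2\rfloor$. Then
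$k\ge k_0$ and $k\ge\frac12(c_4/R_0)^2$, and \eqref{eq:use} gives $r_k\ge R_0$.
By concavity,
\[
C(R_0)-C(0)\ge R_0\Big(1-\frac{c_3}{kr_k}\Big)
\ge R_0-\frac{c_3R_0}{c_4\sqrt k}
\ge R_0-\frac{\sqrt2\,c_3}{c_4^2}R_0^2 ,
\]
which proves the theorem.
\end{proof}

\begin{remark}
The short code operates at capacity, so with constant probability the relay
decodes it while the destination is short of order $\sqrt k$ nats. The relay
supplies these nats and wastes only $O(1)$ nats on saying whether it succeeded.
The short code does not by itself attain the rate $C(0)$ on the direct link. The
cloud center makes up the difference exactly, by carrying information in the
choice of the short codebook.
\end{remark}

\subsection{Upper bounds of $C(R_0)$}
For small link rates, we use the following inequality of Liu and \"Ozg\"ur
\cite{lo}, in a relaxed form. For a symmetric discrete or Gaussian channel,
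there is a constant $c_0>0$ such that, for every $n$, every input $X^n$, and
every finite-valued function $M$ of $Z^n$,
\begin{equation}\label{eq:lo}
H(M|Y^n)\le H(M|X^n)+c_0\sqrt{nH(M|X^n)} .
\end{equation}

\begin{lemma}\label{lem:lo}
(Upper bound 1, after \cite{lo}) For a symmetric channel, the gain
$g=C(R_0)-C(0)$ satisfies $g+g^2/c_0^2\le R_0$.
\end{lemma}
\begin{proof}
For a given code, let $h_n=H(M|X^n)/n$ and
$g_n=I(X^n;M|Y^n)/n=H(M|Y^n)/n-h_n$. Then $g_n+h_n\le R_0$, and
$g_n\le c_0\sqrt{h_n}$ by \eqref{eq:lo}. Hence $g_n+g_n^2/c_0^2\le R_0$. By
\eqref{eq:fano}, $R\le C(0)+g_n+o(1)$.
\end{proof}

The next bound is new. Its proof uses two standard facts. Let $A$ be a bounded
random vector in $\mathbb R^n$ and let $O$ be side information. First, if $B$ is
an independent standard Brownian motion and $G_t=tA+B_t$, then \cite{gsv}
\begin{equation}\label{eq:immse}
I(A;G^t|O)=\frac12\int_0^t\mmse(A|O,G^s)\,ds .
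\end{equation}
Second, if $N$ is independent standard Gaussian noise, then the maximum entropy
property and Jensen's inequality give
\begin{equation}\label{eq:maxent}
I(A;\sqrt\theta A+N|O)\le\frac12\E\log\det\big(I+\theta\Cov(A|O)\big)
\le\frac n2\log\Big(1+\frac{\theta\mmse(A|O)}{n}\Big).
\end{equation}

\begin{theorem}\label{th:upper}
(Upper bound 2) For every $\beta\in(0,1)$ there are constants $\delta_0>0$ and
$c_5$, depending only on $\beta$, with the following property. If the Gaussian
channel satisfies $S_d\ge\beta(1+S)$ and $\delta\le\delta_0$, where $\delta$ is
defined in \eqref{eq:cf}, then
\begin{equation}\label{eq:upper}
C(R_0)\le\frac12\log(1+S)-\frac\delta2+c_5\,\delta^{5/4}\log\frac1\delta .
\end{equation}
\end{theorem}
\begin{proof}
Fix a code of length $n$. Its input $X$ takes finitely many values. Define the
loss
\[
\ell=\log(1+S)-\frac2nI(X;Y,M)\ge0 .
\]
By \eqref{eq:fano}, it suffices to prove
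$\ell\ge\delta-2c_5\delta^{5/4}\log(1/\delta)$. We may assume $\ell\le\delta$.
Put
\[
\tau=\delta^{1/4},\qquad \zeta=\tau\log\frac1\delta,\qquad b=\frac2\beta ,
\]
and take $\delta_0$ so small that $\tau\le\beta/2$ and $\delta\le\zeta$. One
further condition on $\delta_0$ is imposed in step f).

a) Splitting the direct link. Let
\[
\theta=\frac{\tau(1+S)}{1+\tau},\qquad
v=\frac1{1+S-\theta}=\frac{1+\tau}{1+S},
\]
so that $\theta v=\tau$ and $\theta\le S_d/2$. Replace $Y$ by the equivalent
pair
\[
Y_a=\sqrt{S_d-\theta}\,X+N_a,\qquad Y_b=\sqrt\theta\,X+N_b,
\]
with independent standard noises. Define the cooperative estimate and its
conditional covariance by
\[
\hat X=\E[X|Y_a,Z],\qquad \Sigma=\Cov(X|Y_a,Z).
\]
The pair $(Y_a,Z)$ has total signal-to-noise ratio $S-\theta$. The Gaussian
capacity formula and linear estimation give
\begin{equation}\label{eq:lin}
I(X;Y_a,Z)\le\frac n2\log\frac{1+S}{1+\tau},\qquad
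\E\tr\Sigma\le nv,\qquad
\mmse(X|Y_a)\le\frac{n}{1+S_d/2}\le nvb .
\end{equation}
Since the loss is small, most eigenvalues of $\Sigma$ are close to $v$ or
larger. The precise statement, proved in Appendix~\ref{app:eig}, is
\begin{equation}\label{eq:eig}
\frac1n\E\log\det\big(\Sigma/v+\delta I\big)\ge-3\zeta .
\end{equation}

b) The genie-aided estimator. Let $B$ be an independent standard Brownian
motion. The genie reveals $G_t=t\hat X/\sqrt v+B_t$. Define
$O_t=(Y_a,M,G^t)$ and
\[
m(t)=\frac{\mmse(\hat X|O_t)}{nv},\qquad
\sigma(t)=\frac{\mmse(X|O_t)}{nv},\qquad
J(t)=\int_0^tm(s)\,ds .
\]
The error $X-\hat X$ is orthogonal to all square-integrable functions of
$(Y_a,Z,B)$. Hence $\sigma(t)=\E\tr\Sigma/(nv)+m(t)$, and \eqref{eq:lin} gives
\begin{equation}\label{eq:sigma}
m(t)\le\sigma(t)\le\min\{1+m(t),\,b\}.
\end{equation}
Estimating $\hat X$ by $\sqrt v\,G_t/t$ shows that $m(t)\le1/t$. Since $\hat X$
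is a function of $(Y_a,Z)$, \eqref{eq:immse} gives
\begin{equation}\label{eq:J}
I(Z;G^t|O_0)=I(\hat X;G^t|O_0)=\frac n2J(t).
\end{equation}

c) Information that the relay failed to deliver. We have
$I(X;G^t|O_0)=I(\hat X;G^t|O_0)-I(\hat X;G^t|O_0,X)$. Applying \eqref{eq:immse}
to both terms,
\[
I(X;G^t|O_0)=\frac1{2v}\int_0^t
\big[\mmse(\hat X|O_s)-\mmse(\hat X|O_s,X)\big]ds .
\]
By the same orthogonality as before, the errors $\hat X-\E[\hat X|O_s]$ and
$X-\E[X|O_s]$ have expected inner product $nv\,m(s)$. Therefore the estimator
\[
\E[\hat X|O_s]+\frac{m(s)}{\sigma(s)}\big(X-\E[X|O_s]\big)
\]
of $\hat X$ has mean-square error $nv\,(m(s)-m(s)^2/\sigma(s))$. Here
$m/\sigma$ is read as $0$ if $\sigma=0$. For $T>t$, data processing gives
$I(X;Z|O_t)\ge I(X;G^T|O_t)$. Letting $T\to\infty$,
\begin{equation}\label{eq:Gamma}
\frac2nI(X;Z|O_t)\ge\Gamma(t):=\int_t^\infty\frac{m(s)^2}{\sigma(s)}\,ds .
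\end{equation}

d) Restoring the direct link. Since $I(X;O_t,Z)=I(X;Y_a,Z)$,
\[
I(X;Y,M)\le I(X;O_t,Y_b)=I(X;Y_a,Z)-I(X;Z|O_t)+I(X;Y_b|O_t).
\]
By \eqref{eq:maxent} and \eqref{eq:sigma},
\[
\frac2nI(X;Y_b|O_t)\le\log\big(1+\tau+\tau m(t)\big)\le\log(1+\tau)+\tau m(t).
\]
Combining this with \eqref{eq:lin} and \eqref{eq:Gamma} yields
\begin{equation}\label{eq:key1}
\Gamma(t)\le\ell+\tau\,m(t)\qquad\text{for all }t\ge0 .
\end{equation}

e) The link constraint. We have
\[
I(X;Z|Y)\ge I(X;Y,M)-I(X;Y)\ge\frac n2\Big(\log\frac{1+S}{1+S_d}-\ell\Big).
\]
Also,
\[
h(Z|O_0)\ge h(Z|Y,M)\ge h(Z|Y)-nR_0=\frac n2\log(2\pi e)+I(X;Z|Y)-nR_0 .
\]
Together with \eqref{eq:J}, these give
\begin{equation}\label{eq:hZ}
\frac{e^{2h(Z|O_t)/n}}{2\pi e}\ge\frac{1+S}{1+S_d}\,e^{-2R_0-\ell-J(t)} .
\end{equation}
To transfer this bound from $Z$ to $\hat X$, define
\[
V=\hat X/\sqrt v+\delta\sqrt{S_rv}\,Z .
\]
For fixed $Y_a$, the Jacobian of $\hat X$ with respect to $Z$ is
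$\sqrt{S_r}\,\Sigma$, as one sees by differentiating Bayes' formula. Hence the
map $Z\mapsto V$ has Jacobian $\sqrt{S_rv}\,(\Sigma/v+\delta I)$. It is the
gradient of a smooth strongly convex function, and so it is a diffeomorphism of
$\mathbb R^n$. Since $Y_a$ is part of $O_t$, a change of variables gives
\[
h(V|O_t)=h(Z|O_t)+\frac n2\log(S_rv)+\E\log\det\big(\Sigma/v+\delta I\big).
\]
We now use \eqref{eq:eig}, \eqref{eq:hZ}, $v(1+S)\ge1$, and
$\ell\le\delta\le\zeta$ to obtain
\[
\frac{\mmse(V|O_t)}{n}\ge\frac{e^{2h(V|O_t)/n}}{2\pi e}\ge\nu\,e^{-J(t)},
\qquad \nu:=\delta e^{-7\zeta}.
\]
In the other direction, $S_rv\le2$, and
$\mmse(Z|O_t)\le n+S_r\mmse(X|Y_a)\le n(1+2b)$. With $\kappa=\sqrt{6b}$, the
triangle inequality in $L^2$ gives
$\sqrt{\mmse(V|O_t)/n}\le\sqrt{m(t)}+\kappa\delta$. Therefore
\begin{equation}\label{eq:key2}
m(t)\ge f(J(t)),\qquad
f(j):=\big(\sqrt\nu\,e^{-j/2}-\kappa\delta\big)_+^2\le\delta .
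\end{equation}

f) Combining the two inequalities. Let $J_1=2b\zeta$, and take $\delta_0$ so
small that $f(J_1)>0$. This is possible because $\nu e^{-J_1}/\delta\to1$ as
$\delta\to0$. Since $m(t)\to0$, \eqref{eq:key2} shows that $f(j)=0$ for all
$j\ge J(\infty)$. In particular, there is a finite $t_1$ with $J(t_1)=J_1$.

By \eqref{eq:sigma} and \eqref{eq:key1}, for almost every $t$,
\[
\frac{d}{dt}\Big[(\Gamma-\ell)\,e^{J/(b\tau)}\Big]
=\Big[-\frac{m^2}{\sigma}+\frac{m(\Gamma-\ell)}{b\tau}\Big]e^{J/(b\tau)}\le0 .
\]
Since $e^{-J_1/(b\tau)}=\delta^2$ and $\Gamma(0)-\ell\le\tau m(0)\le b$, it
follows that
\begin{equation}\label{eq:gron}
\Gamma(t_1)\le\ell+b\delta^2 .
\end{equation}
On the other hand, \eqref{eq:sigma} and \eqref{eq:key2} give
$m/\sigma\ge m/(1+m)\ge f(J)/(1+\delta)$ whenever $m>0$. We substitute $j=J(t)$,
with $dj=m\,dt$, and use $(\alpha-\alpha')_+^2\ge\alpha^2-2\alpha\alpha'$ for
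$\alpha,\alpha'\ge0$. This gives
\begin{equation}\label{eq:Glow}
\Gamma(t_1)\ge\frac1{1+\delta}\int_{J_1}^\infty f(j)\,dj
\ge\frac{\nu e^{-J_1}-4\kappa\delta\sqrt\nu}{1+\delta}.
\end{equation}
From \eqref{eq:gron} and \eqref{eq:Glow},
\[
\ell\ge\delta-(7+2b)\,\delta\zeta-4\kappa\delta^{3/2}-(1+b)\delta^2 .
\]
Each subtracted term is at most a constant, depending only on $\beta$, times
$\delta\zeta=\delta^{5/4}\log(1/\delta)$. This proves \eqref{eq:upper}.
\end{proof}

\begin{remark}
Steps a) and b) address two different obstacles. A good code may be decodable
from $(Y,Z)$, in which case the conditional covariance given $(Y,Z)$ is
negligible and says nothing. Withholding $Y_b$ restores it. But a binned relay
index may be useless without $Y_b$. The genie resolves the bins, and
\eqref{eq:gron} shows that it does so before revealing more than $nb\zeta$ nats
about $Z$.
\end{remark}

\subsection{Capacity at small and large link rates}
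The bounds above meet at both ends of the curve.

\begin{theorem}\label{th:small}
For a symmetric discrete or Gaussian channel with positive dispersion,
\begin{equation}
C(R_0)=C(0)+R_0-\Theta(R_0^2)\qquad\text{as }R_0\to0 .
\end{equation}
In particular, the slope of $C(R_0)$ at zero is $1$.
\end{theorem}
\begin{proof}
Theorem~\ref{th:lower} gives the lower bound. It also gives $g\ge R_0/2$ for
small $R_0$, so Lemma~\ref{lem:lo} yields $g\le R_0-R_0^2/(4c_0^2)$.
\end{proof}

The combination of partial decode-forward and compress-forward \cite{ceg,kim},
applied to blocks of length $k$, gives the rate
\begin{equation}\label{eq:ceg}
R^{(k)}=\frac1k\sup\min\big\{I(U;Z)+I(X;Y,\hat Z|U),\
I(X;Y)+kR_0-I(Z;\hat Z|U,X,Y)\big\}.
\end{equation}
Here $X$, $Y$, and $Z$ have length $k$, and the supremum is over
$p(u,x)p(\hat z|u,z)$. The additional constraint on the compression rate that
appears in some forms of this bound can only decrease it.

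\begin{corollary}\label{cor:finite}
Consider a symmetric discrete channel with $C(0)>0$ and
$p_{\min}:=\min_{x,y}p(y|x)>0$. For every $k$,
\[
R^{(k)}\le C(0)+(1-p_{\min}^k)R_0 ,
\]
and $R^{(k)}<C(R_0)$ for all sufficiently small $R_0>0$.
\end{corollary}
\begin{proof}
Let $\eta=1-p_{\min}^k$, $g'=I(X;\hat Z|U,Y)$, and $r'=I(Z;\hat Z|U,Y)$. Given
$(U,Y)=(u,y)$, the chain $\hat Z-Z-X$ is Markov, and Bayes' formula gives
$p(x|z,u,y)\ge p_{\min}^k\,p(x|u,y)$. So the backward channel from $Z$ to $X$
ignores its input with probability $1-\eta$. By convexity of mutual information
in the channel and by data processing, $g'\le\eta r'$.

By symmetry, $I(U;Z)=I(U;Y)$. The two terms in \eqref{eq:ceg} are therefore at
most $kC(0)+g'$ and $kC(0)+kR_0-r'+g'$. Their average with weights $1-\eta$ and
$\eta$ is at most $kC(0)+\eta kR_0$, which is the first claim.

If $\imath(X;Y)=C(0)$ almost surely, then $p(y|x)=e^{C(0)}q(y)$ for all $y$ and
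some $x$, which forces $C(0)=0$. Hence the dispersion is positive, and
Theorem~\ref{th:small} gives the second claim.
\end{proof}

\begin{theorem}\label{th:large}
For the Gaussian channel, under the conditions of Theorem~\ref{th:upper},
\begin{equation}\label{eq:gap}
0\le C(R_0)-R_{\rm CF}\le c_5\,\delta^{5/4}\log\frac1\delta .
\end{equation}
Consequently, for all $S_d,S_r>0$,
\begin{equation}\label{eq:large}
\lim_{R_0\to\infty}e^{2R_0}\big(C(\infty)-C(R_0)\big)=\frac{S_r}{2(1+S_d)} .
\end{equation}
Moreover, for fixed $S_d>0$ and $S_r\to0$, uniformly in $R_0\ge0$,
\begin{equation}\label{eq:weak}
C(R_0)=\frac12\log(1+S_d)+\frac{S_r\,(1-e^{-2R_0})}{2(1+S_d)}
+O\Big(S_r^{5/4}\log\frac1{S_r}\Big).
\end{equation}
\end{theorem}
\begin{proof}
Inequality \eqref{eq:gap} follows from \eqref{eq:cf}, \eqref{eq:upper}, and
$\log(1+\delta)\le\delta$. For \eqref{eq:large}, take $\beta=S_d/(1+S)$ and let
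$\delta\to0$. For \eqref{eq:weak}, take $\beta=S_d/(2+S_d)$, which is admissible
for $S_r\le1$. Then use $\delta\le S_r$ and expand \eqref{eq:cf} to first order
in $S_r$.
\end{proof}

\section{Numerical Examples}\label{sec:ex}
We now compare the results with the earlier bounds. All values come from
closed-form expressions.

\subsection{Example 1}
Let both outputs be produced by a binary symmetric channel with crossover
probability $\epsilon\in(0,1/2)$. Theorem~\ref{th:small} gives
$C(R_0)=C(0)+R_0-\Theta(R_0^2)$, however noisy the channel is. For
$\epsilon=1/4$, Corollary~\ref{cor:finite} limits the gain of the single-letter
rate \eqref{eq:ceg} to $0.75R_0$, and that of the two-letter rate to
$0.9375R_0$. Theorem~\ref{th:small} also covers the binary erasure channel with
erasure probability in $(0,1)$, whose information density takes the two values
$\log2$ and $0$.

\subsection{Example 2}
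For the Gaussian channel with $1+S_r\le(1+S_d)e^{2R_0}$, the upper bound of
\cite{egn} can be written as
\begin{equation}\label{eq:egn}
C(R_0)\le\frac12\log\Big(1+S-\frac{S_rS_d}{(1+S_d)e^{2R_0}-1}\Big).
\end{equation}
As $R_0\to\infty$, it accounts for only the fraction $S_d/(1+S)$ of the true
loss \eqref{eq:large}. At $R_0=0$, the rate \eqref{eq:cf} has slope $S_r/(1+S)$.
Table~\ref{tab} lists both comparisons in the symmetric case.

\begin{table}[h]
\centering
\caption{The two ends of $C(R_0)$ for the symmetric Gaussian channel.}
\label{tab}
\begin{tabular}{c|cc|cc}
\hline
&\multicolumn{2}{c|}{Slope at $R_0=0$}
&\multicolumn{2}{c}{$\lim e^{2R_0}(C(\infty)-C(R_0))$}\\
$S_d=S_r$&From \eqref{eq:cf}&Exact&From \eqref{eq:egn}&Exact\\
\hline
$0.1$&$\ge0.083$&$1$&$\ge0.0037$&$1/22$\\
$1$&$\ge0.333$&$1$&$\ge0.0833$&$1/4$\\
$10$&$\ge0.476$&$1$&$\ge0.2164$&$5/11$\\
\hline
\end{tabular}
\end{table}

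For a weak relay, take $S_d=1$ and a link of half a bit, so that $e^{2R_0}=2$.
The cut-set bound limits the derivative of the capacity with respect to $S_r$ at
$S_r=0$ to $1/4$, and \eqref{eq:egn} limits it to $1/6$. By \eqref{eq:weak}, the
exact value is $1/8$.

\section{Conclusion}\label{sec:con}
We determined the leading behavior of Cover's relay channel at both ends of the
range of link rates. For a small link, partial decoding of a short codebook
followed by one-shot estimation makes almost every bit of the link useful, and
the waste is of quadratic order. For a large link or a weak relay, a genie-aided
estimator shows that compress-forward is optimal to leading order in the
Gaussian case. We did not determine the coefficient of $R_0^2$, the slope at
zero for a fixed relay that is weaker than the destination, or whether
compress-forward becomes exactly optimal above some finite link rate.

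\appendices
\section{Proof of Theorem~\ref{th:multi}}\label{app:multi}
{\bf Proof of achievability:}
Fix a $k$-letter scheme and treat each block of length $k$ as one symbol. By
Lemma~\ref{lem:basic}, we may assume $H(M|U,Y)<kR_0$. Choose
\[
R_a<I(U;Y)=I(U;Z),\qquad R_b<I(W;Y,M|U),
\]
taking a rate to be zero if the corresponding mutual information is zero.
Independently generate $e^{LR_a}$ i.i.d.\ sequences $U^L$ and $e^{LR_b}$ i.i.d.\
sequences $W^L$. The message selects one sequence of each kind, and block $j$
carries the input determined by $(U_j,W_j)$. Assign every sequence $m^L$
independently and uniformly to one of $\lfloor e^{LkR_0}\rfloor$ bins.

Both receivers first decode $U^L$. The relay then computes $M_j$ from
$(U_j,Z_j)$ for each $j$ and sends the bin index of $M^L$. The destination
recovers $M^L$, and finally decodes $W^L$ from $(U^L,Y^L,M^L)$.

Averaged over the codebooks, the true tuples $(U_j,W_j,Y_j,Z_j,M_j)$ are i.i.d.
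An incorrect $U$-codeword is independent of the outputs. An incorrect
$W$-codeword is independent of $(U^L,Y^L,M^L)$. Threshold decoding with
information densities therefore succeeds at the rates $R_a$ and $R_b$, by the
law of large numbers and the union bound. For small $\epsilon>0$, the true $M^L$
belongs with high probability to the set of sequences whose conditional
probability given $(U^L,Y^L)$ is at least $e^{-L(H(M|U,Y)+\epsilon)}$. This set
has at most $e^{L(H(M|U,Y)+\epsilon)}$ elements, so the bin index identifies
$M^L$ with probability tending to one. The total rate per block approaches
\[
I(U;Y)+I(W;Y|U)+I(W;M|U,Y)=I(X;Y)+I(W;M|U,Y).
\]
In the Gaussian case, the average power of the random code converges in
probability to $\E\|X^k\|^2/k\le1$. We can therefore fix a code with vanishing
error probability and power at most $1+\epsilon$. Appending a fraction
$\epsilon$ of zero inputs meets the power constraint, and we let
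$\epsilon\to0$.

{\bf Proof of converse:}
A code of length $n$ is an $n$-letter scheme in which $U$ is constant and $W$ is
the message. It satisfies $H(M|Y^n)\le nR_0$ and
$I(X^n;Y^n,M)=I(X^n;Y^n)+I(W;M|Y^n)$. The claim follows from \eqref{eq:fano}.

\section{Proof of \eqref{eq:eig}}\label{app:eig}
Let $\mu$ be a uniformly chosen eigenvalue of the random matrix $\Sigma/v$. By
\eqref{eq:lin}, $\E\mu\le1$, and
\[
I(X;Y_b|Y_a,Z)=I(X;Y,Z)-I(X;Y_a,Z)\ge\frac n2\big(\log(1+\tau)-\ell\big).
\]
By \eqref{eq:maxent}, the left side is at most $\frac n2\E\log(1+\tau\mu)$. Put
$\xi=\tau(\mu-1)/(1+\tau)$, so that $1+\xi=(1+\tau\mu)/(1+\tau)$. Then
$\E\xi\le0$ and $\E\log(1+\xi)\ge-\ell$. Hence
\[
\E\big[\xi-\log(1+\xi)\big]\le\ell .
\]
The function $\xi-\log(1+\xi)$ is non-negative, and it is at least $\xi^2/2$ for
$-1<\xi\le0$. Since $\tau\le1$, we get $\E[(1-\mu)_+^2]\le8\ell/\tau^2$. Using
$\ell\le\delta=\tau^4$ and the Cauchy--Schwarz inequality,
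\[
\E(1-\mu)_+\le\sqrt{8\ell}/\tau\le3\tau .
\]
For $0\le\mu\le1$, concavity of the logarithm gives
\[
\log(\mu+\delta)\ge(1-\mu)\log\delta+\mu\log(1+\delta)
\ge-(1-\mu)\log\frac1\delta .
\]
For $\mu>1$, we have $\log(\mu+\delta)\ge0$. Therefore
$\E\log(\mu+\delta)\ge-3\tau\log(1/\delta)=-3\zeta$, which is \eqref{eq:eig}.

\end{document}
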